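\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{{\rm d}}
\def\ii{{\rm i}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\cI{{\cal I}}
\def\cQ{{\cal Q}}
\def\cW{{\cal W}}
\def\cZ{{\cal Z}}
\def\cD{{\cal D}}
\def\cJ{{\cal J}}
\def\cS{{\cal S}}
\def\cC{{\cal C}}
\def\sF{{\sf F}}
\def\bD{\bar\Delta}

\begin{document}

\title{Three-forms in Supergravity\\ for the Full Flux Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct a manifestly supersymmetric dual of four-dimensional ${\cal N}=1$ supergravity in which any number of flux parameters, subject to quadratic tadpole conditions, are integration constants of gauge three-forms. The dual action is given in closed form, in terms of unconstrained prepotentials. Existing formulations allow at most two three-forms per chiral multiplet and only cover flux sublattices on which the tadpoles are linear. Both restrictions are removed, because the four-forms that impose the tadpoles also enter the three-form kinetic matrix. The construction admits compact gauge groups, linear multiplets dual to the axions, and $\kappa$-symmetric membranes of arbitrary charge. For F-theory, type IIB and type IIA orientifolds it treats the RR and NSNS fluxes together, with a positive definite kinetic matrix.
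\end{abstract}

\tableofcontents

\section{Introduction}

A gauge three-form in four dimensions has no local degrees of freedom, and its field equation produces a constant that can jump across membranes. Three-forms therefore allow many vacua to be described by one Lagrangian \cite{BT,BP}. They fit into supermultiplets \cite{Gates,BPGG}, and in string compactifications they are dual to the internal fluxes \cite{BIV}. The flux quanta $N_A$, $A=1,\ldots,r$, enter the superpotential linearly,
\be\label{W}
W=N_A\Pi^A+\hat W\,,
\ee
and they must obey tadpole conditions
\be\label{Q}
\cQ_I(N)\equiv\tfrac12\,\cI_I^{AB}N_AN_B+\beta_I^AN_A+Q_I=0\,.
\ee

Farakos, Lanza, Martucci and Sorokin \cite{FLMS} dualized the constants in $e_A\Phi^A+m^A{\cal G}_{AB}(\Phi)\Phi^B$ to three-forms in a manifestly supersymmetric way. Their multiplets are defined by an implicit non-linear relation, and they left the tadpoles for later work. Membranes were added in \cite{BFLMS}. The most general construction we know of is that of Lanza, Marchesano, Martucci and Sorokin \cite{LMMS}. It allows general periods $\Pi^A$, but it meets three obstructions.
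\begin{enumerate}
\item With $n$ chiral multiplets and a compensator, the matrix that has to be inverted to obtain the three-form kinetic terms has rank at most $2(n+1)$.
\item A quadratic tadpole makes the gauging of the three-forms field dependent. The natural field-strengths are then not invariant, and compactness of the gauge group is in doubt.
\item When an axion is dualized to a two-form, the fluxes that gauge this two-form have to be kept fixed.
\end{enumerate}
Accordingly, \cite{LMMS} dualizes only a sublattice on which all $\cI_I$ vanish. In type IIB this is half of the fluxes. This sublattice remains the framework of current work, see e.g.\ \cite{CGV}. We ask whether a single supersymmetric three-form Lagrangian can describe all solutions of \eqref{Q}.

We will show that it can. Let $Y^A$ be single three-form multiplets and $\Gamma^I$ four-form multiplets. The dual theory has the original kinetic terms and the superpotential
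\be\label{main}
W_{\rm dual}=\hat W+\tfrac12\,(\Gamma^I\cI_I)^{-1}_{AB}\,U^AU^B-\Gamma^IQ_I\,,\qquad
U^A\equiv Y^A+\Pi^A-\Gamma^I\beta^A_I\,.
\ee
A small modification covers the case in which no combination of the $\cI_I$ is invertible. In components, the degenerate matrix $T$ of \cite{LMMS} is replaced by $T+c^I\cI_I$, where $c^I$ is the Hodge dual of the four-form that imposes \eqref{Q}. Since $c^I$ is locally pure gauge, the first obstruction is a property of the gauge $c^I=0$. It is lifted by the same quadratic term that gives rise to the second. We also resolve the second and third obstructions, and we couple membranes of any charge. For the elliptic fourfold over $\mathbb P^3$, one Lagrangian then contains $23320$ fluxes, whereas a sublattice of the type required in \cite{LMMS} has rank at most $7756$.

Several ingredients are known. The real multiplier that makes a chiral superfield constant is that of \cite{FLMS}, and four-form multiplets impose linear tadpoles in \cite{LMMS}. The bosonic first-order action with a quadratic tadpole appears in Section 2.2 of \cite{LMMS}, where it is set aside for the reasons above. In gauged supergravity, top forms impose the quadratic constraints on the embedding tensor \cite{dWNS,HHO}. De Wit, Nicolai and Samtleben \cite{dWNS} also observed, in three dimensions, that eliminating this tensor gives a non-polynomial action for the forms. In type IIA, \cite{HIMZ} used tadpoles and Bianchi identities to modify the bilinear flux potential, and related the latter identities to its invertibility. Our contribution is the off-shell duality \eqref{main}, the exact count of dualizable fluxes, and the extension to linear multiplets and membranes with no flux held fixed. A separate argument of \cite{LMMS} is that some membranes are too heavy for a given cut-off. It concerns the range of validity of the effective theory and is not affected by our results.

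Section 2 develops the duality in rigid supersymmetry. Section 3 extends it to supergravity and treats the kinetic matrix, compactness, axions and membranes. Section 4 contains the string applications. Two appendices collect component formulas and the type IIA computation. Our conventions are those of \cite{WB}.

\section{Three-form multiplets and tadpoles in supersymmetry}

We write
\be
[\,{\cal U}\,]_D=\int\d^4x\,\d^4\theta\;{\cal U}\,,\qquad
[\Phi]_F=\int\d^4x\,\d^2\theta\,\Phi+{\rm c.c.}\,,\qquad \bD=-\tfrac14\bar D^2\,.
\ee
Variations and gauge parameters in an action are taken to have compact support. The argument uses three standard facts.
\begin{itemize}
\item[(i)] For chiral $\Phi$ and real $P$, up to a boundary term,
\be\label{parts}
[\Phi\,\ii\bD P]_F=[\ii(\Phi-\bar\Phi)P]_D\,.
\ee
\item[(ii)] A chiral superfield that is also real is constant.
\item[(iii)] On a contractible region, every chiral superfield equals $\ii\bD P$ for some real $P$. This $P$ is unique up to a real linear superfield $L$, $\bD L=0$.
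\end{itemize}
Fact (iii) follows from the component content of $\ii\bD P$ \cite{Gates,BPGG}. This content is that of a general chiral multiplet, except that the real part of the auxiliary field is dual to an exact four-form, and locally every four-form is exact.

\subsection{The parent action and its gauge symmetry}\label{parent}

At this stage the dependence on the fluxes can be general. Let $W(\Phi,N)$ be holomorphic in both arguments and let $\cQ_I$ be real polynomials. For each real $N$ with $\cQ_I(N)=0$ we have a theory
\be
S_N=[K(\Phi,\bar\Phi)]_D+[W(\Phi,N)]_F\,.
\ee
Introduce chiral superfields $X_A$ and $\Gamma^I$ and real superfields $P^A$, with no further constraints, and set $Y^A=\ii\bD P^A$. The parent action is
\be\label{Sp}
S'=[K]_D+\big[W(\Phi,X)-\Gamma^I\cQ_I(X)\big]_F+\big[\ii(X_A-\bar X_A)P^A\big]_D\,.
\ee

With $\partial^A=\partial/\partial N_A$, define
\be
\sigma^A_I(X,\bar X)=\int_0^1\d\ell\;\partial^A\cQ_I\big(\ell X+(1-\ell)\bar X\big)\,.
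\ee
This superfield is real, as the substitution $\ell\to1-\ell$ shows, and it obeys
\be\label{sigma}
\cQ_I(X)-\cQ_I(\bar X)=(X_A-\bar X_A)\,\sigma^A_I\,.
\ee
For the tadpoles \eqref{Q} it is $\sigma_I^A=\beta^A_I+\cI_I^{AB}\Re X_B$. For real $\Lambda^I$ and real linear $L^A$, consider
\be\label{gauge}
\delta\Gamma^I=\ii\bD\Lambda^I\,,\qquad \delta P^A=L^A+\Lambda^I\sigma^A_I\,,\qquad \delta X_A=0\,.
\ee
By \eqref{parts}, $L^A$ drops out of $S'$, and the $\Gamma$-term changes by $-[\ii\Lambda^I(\cQ_I(X)-\cQ_I(\bar X))]_D$. By \eqref{sigma}, this cancels the change of the $P$-term. Hence \eqref{gauge} is an exact symmetry. Because $X$ is inert, the transformations commute off shell, and the finite ones have the same form.

We can now solve the field equations. The $P^A$ equation gives $X_A=\bar X_A$, so $X_A=N_A$ is a real constant. The $\Gamma^I$ equation gives $\cQ_I(N)=0$. The $\Phi$ equation is then that of $S_N$. Finally, the $X_A$ equation reads
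\be\label{Yeq}
Y^A=\Gamma^I\,\partial^A\cQ_I(N)-\partial^AW(\Phi,N)\,.
\ee
Conversely, take a solution of $S_N$ on a contractible region and any $\Gamma^I$. By (iii), equation \eqref{Yeq} can be solved for $P^A$. Again by (iii), two choices of $\Gamma^I$ are related by $\Lambda^I$, and for fixed $\Gamma^I$ two solutions $P^A$ differ by $L^A$.

We have thus shown that, locally, \emph{the solutions of $S'$ modulo \eqref{gauge} are in one-to-one correspondence with the pairs formed by a real solution $N$ of the tadpole conditions and a solution of $S_N$.} In particular, no propagating field has been added.

\subsection{Dualization with unconstrained multiplets}\label{dual}

From now on $W$ and $\cQ_I$ are as in \eqref{W} and \eqref{Q}. Put $\cI_\Gamma=\Gamma^I\cI_I$. Using \eqref{parts}, the chiral integrand of $S'$ becomes
\be\label{chiralint}
\hat W+X_AU^A-\tfrac12X_A\,\cI_\Gamma^{AB}X_B-\Gamma^IQ_I\,,
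\ee
with $U^A$ as in \eqref{main}. In \cite{FLMS,LMMS} the superfield $X$ appears linearly and imposes the constraint $U^A=0$ on the matter multiplets. Here it appears quadratically.

Suppose that some real combination $\lambda^I\cI_I$ is invertible. On the open set $\det\cI_\Gamma\neq0$, the equation of $X$ has the algebraic solution
\be\label{Xsol}
X=\cI_\Gamma^{-1}U\,.
\ee
Substituting it in $S'$ gives
\be\label{Sd}
\hat S=[K]_D+[W_{\rm dual}]_F+S_{\rm bd}\,,\qquad
S_{\rm bd}=[\ii(X_A-\bar X_A)P^A]_D-[X_AY^A]_F\,,
\ee
with $W_{\rm dual}$ as in \eqref{main}. The last term is a boundary term, to be evaluated on \eqref{Xsol}.

The action $\hat S$ is invariant under \eqref{gauge} with $X$ given by \eqref{Xsol}. Indeed, the additional variation of $X$ multiplies the $X$ equation, which vanishes identically. The equations of $\hat S$ can also be checked directly, since
\be
\frac{\partial W_{\rm dual}}{\partial Y^A}=X_A\,,\qquad
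\frac{\partial W_{\rm dual}}{\partial\Gamma^I}=-\cQ_I(X)\,,\qquad
\frac{\partial W_{\rm dual}}{\partial\Phi}=\frac{\partial W}{\partial\Phi}(\Phi,X)\,.
\ee
No solution is lost by requiring $\det\cI_\Gamma\neq0$, because any solution can locally be brought to the gauge $\Gamma^I=\lambda^I$. The number of fluxes played no role, and the $\Phi$ remain ordinary chiral superfields.

For a single tadpole with $\beta=0$ and $Q\neq0$, the superfield $\Gamma$ can be eliminated too. Its equation is $\Gamma^2=-U\cI^{-1}U/2Q$, which gives
\be\label{sqrt}
W_{\rm dual}=\hat W+\sqrt{-2Q\;\cI^{-1}_{AB}\,(Y^A+\Pi^A)(Y^B+\Pi^B)}\,.
\ee
This is the structure of the relativistic particle, with $X$ as momentum, the tadpole as mass-shell condition and $\Gamma$ as einbein. The constrained multiplets of \cite{LMMS} sit at the point where the einbein vanishes.

\subsection{Degenerate tadpoles}\label{deg}

If every combination of the $\cI_I$ is degenerate, or if there is no tadpole, choose a constant invertible real symmetric matrix $h^{AB}$ and one more real superfield $P^0$. In \eqref{Sp}, substitute
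\be
P^A\to P^A-P^0\,h^{AB}\,\Re X_B\,.
\ee
The theory is unchanged, since $P^0$ is a St\"uckelberg field. By \eqref{parts}, the substitution adds $-\frac12Y^0h^{AB}X_AX_B$ to \eqref{chiralint}, where $Y^0=\ii\bD P^0$. Therefore \eqref{main} holds with
\be
\cI_\Gamma\to\cI_\Gamma+Y^0h\,.
\ee
For given $\Gamma^I$ this matrix is invertible for all but finitely many values of $Y^0$, and $Y^0$ is pure gauge. A closed-form dual thus exists for every theory of the form \eqref{W}, \eqref{Q}.

\section{Three-form multiplets and tadpoles in ${\cal N}=1$ supergravity}

\subsection{Super-Weyl invariant dual action}

As in \cite{FLMS}, we use old minimal superspace and chiral superfields $\cZ$ that comprise $n$ matter multiplets and a super-Weyl compensator $Z$. The brackets now contain the measures $\d^4\theta\,E$ and $\d^2\Theta\,2{\cal E}$, and $\bD=-\frac14(\bar\cD^2-8{\cal R})$. Facts (i)--(iii) remain true \cite{BPGG,KT}. The original action is
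\be
S_N=-3[\Omega(\cZ,\bar\cZ)]_D+[N_A\Pi^A(\cZ)+\hat\cW(\cZ)]_F\,,
\ee
where $\Omega=|Z|^{2/3}e^{-K/3}$, and $\Pi^A$ and $\hat\cW$ are $Z$ times holomorphic functions of the matter fields.

Under super-Weyl transformations we take $X_A$ to be inert, $P^A$, $\Lambda^I$ and $L^A$ to transform like $\Omega$, and $\Gamma^I$ to transform like $Z$. Then $Y^A$ also transforms like $Z$. The parent action \eqref{Sp}, with $K$ replaced by $-3\Omega$, is super-Weyl invariant, and so is its dual
\be\label{Ssugra}
\hat S=-3[\Omega]_D+\Big[\hat\cW+\tfrac12\,U\,\cI_\Gamma^{-1}U-\Gamma^IQ_I\Big]_F+S_{\rm bd}\,.
\ee

The derivation of Section 2 applies, with the regular gauge $\Gamma^I=\lambda^IZ$. Only the supergravity equations need a further comment. A constant is chiral in every supergeometry, so we may vary the geometry while keeping $X=N$. Any other way of varying $X$ differs from this one by a term proportional to the $X$ equation. For real $N$ with $\cQ_I(N)=0$, the $P$- and $\Gamma$-terms of \eqref{Sp} vanish for all geometries. The supergravity equations are therefore those of $S_N$, and the equivalence of Section \ref{parent} holds in supergravity.

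\subsection{Component action and kinetic matrix}\label{comp}

Let $\cJ[\Phi]$ be the real four-form whose integral is $[\Phi]_F$. The gauge fields of the theory are
\be
F_4^A=\d A_3^A=\cJ[Y^A]\,,\qquad C_4^I=\cJ[\Gamma^I]\,.
\ee
We show in Appendix A that, once algebraic fields are eliminated, the only remaining component of $X_A$ is a real scalar $y_A$, and
\be\label{Sc}
S'=S_{N\to y(x)}+\int\big(y_AF^A_4-\cQ_I(y)\,C^I_4\big)-\int_{\rm bd}y_AA^A_3\,.
\ee
The first term is the ordinary component action, including all fermions, with $y_A$ inserted undifferentiated. The boundary term is fixed, as in \cite{FLMS}, by requiring that $A_3^A$ can be varied freely.

The gauge symmetry is
\be\label{cg}
\delta C^I_4=\d\Lambda_3^I\,,\qquad\delta A^A_3=\d\Lambda_2^A+\partial^A\cQ_I(y)\,\Lambda^I_3\,.
\ee
As noted in \cite{LMMS}, the combination $F^A_4-\partial^A\cQ_I\,C_4^I$ is not invariant. This does no harm, because the bulk Lagrangian changes by the exact form $\d[(y_A\partial^A\cQ_I-\cQ_I)\Lambda_3^I]$.

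We now set the fermions to zero, eliminate the usual auxiliary fields and pass to the Einstein frame. The potential is $V=\frac12T^{AB}y_Ay_B+\Upsilon^Ay_A+\hat V$, with
\be\label{T}
T^{AB}=2e^K\,\Re\big(K^{i\bar\jmath}D_i\Pi^A\,\overline{D_j\Pi^B}-3\,\Pi^A\bar\Pi^B\big)\,.
\ee
This matrix is built from the real and imaginary parts of $n+1$ complex vectors, so its rank is at most $2(n+1)$. Write $F_4^A=f^A\,{\rm vol}_4$ and $C_4^I=c^I\,{\rm vol}_4$. The part of the bulk Lagrangian that contains the forms and the potential is
\be\label{L1}
-V(\phi,y)+y_Af^A-c^I\cQ_I(y)\,.
\ee
Its Hessian in $y$ is $-T_c$, where
\be\label{Tc}
T_c=T+c^I\cI_I\,.
\ee
When $T_c$ is invertible, we can eliminate $y=T_c^{-1}(f-\Upsilon-c^I\beta_I)$ and obtain
\be\label{L2}
{\cal L}_{\text{3-form}}=\tfrac12\,(f-\Upsilon-c^I\beta_I)\,T_c^{-1}\,(f-\Upsilon-c^J\beta_J)-\hat V-c^IQ_I\,.
\ee
The corresponding action is invariant under \eqref{cg}, by the argument given below \eqref{Sd}. Locally, $c^I$ can be given any value by a gauge transformation. Three consequences follow.

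\paragraph{The number of three-forms.}
\emph{At a given point of field space, the largest number of fluxes that can be dualized in \eqref{L1} with an invertible kinetic matrix is $\max_c{\rm rank}\,T_c$.}
If only a sublattice is dualized, the Hessian is the restriction of $-T_c$ to it, and restriction cannot increase the rank. Conversely, a symmetric matrix of rank $\rho$ has an invertible principal $\rho\times\rho$ submatrix, so the bound is attained. On a sublattice where the $\cI_I$ vanish, $c$ drops out and one recovers the bound $2(n+1)$ of \cite{LMMS}.

\paragraph{Non-degenerate tadpoles.}
\emph{If some $\lambda^I\cI_I$ is invertible, all $r$ fluxes can be dualized, for any $K$, $\Pi^A$ and $\hat W$.}
In this case $\det(T+x\lambda^I\cI_I)$ is a polynomial of degree $r$ in $x$. Its roots are minus the eigenvalues of ${\sf M}=(\lambda^I\cI_I)^{-1}T$, which are bounded in modulus by $({\rm tr}\,{\sf M}^{\rm t}{\sf M})^{1/2}$. The smooth choice $x=1+{\rm tr}\,{\sf M}^{\rm t}{\sf M}$ avoids all of them.

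\paragraph{Positivity.}
\emph{For a single tadpole, $T_c$ is positive definite in some gauge if and only if $yTy>0$ for every non-zero real $y$ with $y\,\cI\,y=0$.}
At each point this is Finsler's lemma \cite{Finsler}. The admissible values of $c$ form an interval and the condition is open in $\phi$, so a partition of unity gives a smooth choice $c(\phi)$. Positivity along the real null directions of $\cI$ therefore implies positivity for all the fluxes together.

\medskip
In a gauge $c^I=c_0^I(\phi)$, the Lagrangian \eqref{L2} is an ordinary quadratic one for $r$ abelian three-forms with invariant field-strengths $\d A_3^A$. The $C_4^I$ equations survive as the constraints $\cQ_I(N)=0$ on the integration constants. In the sector $y=N$ the potential is $V+c_0^I\cQ_I(N)$. It needs to be of F-term form only where the constraints hold, and this is why the rank bound does not apply.

\subsection{Compact gauge symmetries}

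Let spacetime be closed, connected and oriented. Compactness means that $\int F_4^A\in2\pi\mathbb Z$, and that $C_4^I$ is defined modulo four-forms whose integral lies in $2\pi\mathbb Z$. Write $F_4^A=\d A'^A_3+2\pi k^A\omega_4$, with $A'^A_3$ globally defined, $k^A\in\mathbb Z$ and $\int\omega_4=1$. The action \eqref{Sc} is linear in these variables. Integration over $A'^A_3$ makes $y$ constant, and the sum over $k$ gives
\be
\sum_{k\in\mathbb Z^r}e^{2\pi\ii\,k^Ay_A}=\sum_{N\in\mathbb Z^r}\delta(y-N)\,.
\ee
The remaining dependence on $C_4^I$ is the factor $\exp(-\ii\,\cQ_I(N)\int C_4^I)$. It is invariant under large gauge transformations precisely when the $\cQ_I$ are integer-valued on the flux lattice. In that case, averaging over the holonomies leaves
\be
\sum_{N\in\mathbb Z^r}\ \prod_I\delta_{\cQ_I(N),0}\;e^{\ii S_N}\,.
\ee
Compactness thus requires integer tadpoles, but it does not require linear ones. Invariance under large transformations of $C_4^I$ holds after the sum over three-form bundles. We do not claim it for each bundle separately.

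\subsection{Axions and linear multiplets}\label{ax}

Let $\Phi^i=a^i+\ii s^i$ be super-Weyl inert chiral superfields, with $a^i$ and $s^i$ real. Assume that $\Omega$ depends on them only through $s^i$ and that $\hat\cW$ does not depend on them. Assume also that their shifts act linearly on the fluxes and preserve the tadpoles:
\be\label{shift}
\Pi=e^{\Phi^iJ_i}\,\Pi_0\,,\qquad \cQ_I(Ne^{a^iJ_i})=\cQ_I(N)\,.
\ee
Here the $J_i$ are commuting real matrices, $\Pi_0$ is independent of $\Phi^i$, and $N$ is a row vector. We abbreviate $s^iJ_i$ as $sJ$, and likewise for $\Phi$ and $a$. Change variables to
\be
\tilde X=Xe^{\Phi J}\,,\qquad\tilde P=e^{-aJ}P\,.
\ee
Then $\tilde X$ is chiral, $\tilde P$ is real and unconstrained, and $X_AP^A=B_A\tilde P^A$ with $B\equiv\tilde Xe^{-\ii sJ}$. The superfields $a^i$ have disappeared from the parent action.

We may therefore let $s^i$ be an unconstrained real superfield and add a real linear multiplier $L_i$:
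\be\label{Slin}
S''=\big[-3\Omega+s^iL_i+\ii(B-\bar B)\tilde P\big]_D+\big[\hat\cW+\tilde X\Pi_0-\Gamma^I\cQ_I(\tilde X)\big]_F\,.
\ee
As usual, the $L_i$ equation says that $s^i$ is locally the imaginary part of a chiral superfield, which returns $S'$. The $s^i$ equation is instead algebraic:
\be\label{seq}
3\,\partial_i\Omega=L_i+(B+\bar B)J_i\tilde P\,.
\ee
If $\partial_i\partial_j\Omega$ is invertible, it determines $s^i$ near the Wess--Zumino gauge $\tilde P|=0$, by the implicit function theorem. This gives the linear multiplet formulation. When $J_iJ_j=0$, the result is the Legendre transform of $\Omega$ evaluated at $\hat L_i=L_i+2\,\Re\tilde X\,J_i\tilde P$. This is a gauged linear multiplet as in \cite{LMMS}, but its gauging coefficient is now dynamical.

It remains to check gauge invariance, which was the content of the third obstruction. Since $\cQ_I(\tilde X)=\cQ_I(B)$, the $\Lambda^I$ symmetry holds with $\delta\tilde P=\Lambda^I\sigma_I(B,\bar B)$. The gauge symmetry of the three-forms, with chiral spinor parameters $\eta^A_\alpha$, becomes
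\be\label{eta}
\delta\tilde P=e^{-\ii sJ}\,\cD^\alpha\big(e^{2\ii sJ}\eta_\alpha\big)+{\rm c.c.}\,,\qquad
\delta L_i=-2\,\cD^\alpha\big(\tilde XJ_i\eta_\alpha\big)+{\rm c.c.}
\ee
The divergence of a chiral spinor is annihilated by $\bD$, so $\delta L_i$ is linear. The $\tilde P$-term of \eqref{Slin} changes by the $D$-term of
\be
\ii\tilde X\,\cD^\alpha\eta_\alpha-2(\cD^\alpha s^i)\,\tilde XJ_i\eta_\alpha
-\ii\,\cD^\alpha\big(\bar{\tilde X}e^{2\ii sJ}\eta_\alpha\big)+{\rm c.c.}
\ee
The first term is chiral times linear and the third is a total derivative, so both integrate to zero. After an integration by parts, the second cancels $s^i\delta L_i$. Hence \eqref{eta} is an off-shell symmetry. In this formulation $\tilde X$ is kept as a non-propagating superfield.

\subsection{Membranes of arbitrary charge}\label{mem}

We use two known results. First, for a chiral superfield $\Phi$ that transforms like $Z$, the form $\cJ[\Phi]$ extends to a closed, super-Weyl invariant four-form in superspace \cite{BPGG,KT}. Second, let $\cS$ be a four-dimensional region embedded in superspace, with timelike boundary $\cC$ and induced metric $\gamma$ on $\cC$. Then the functional
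\be
{\cal B}[\Phi]=\int_\cS\cJ[\Phi]-2\int_\cC\d^3\xi\,\sqrt{-\gamma}\;|\Phi|
\ee
is $\kappa$-symmetric in any off-shell background in which $\Phi\neq0$ on $\cC$ \cite{OW,KT,BFLMS,LMMS}.

Consider a membrane across which the fluxes jump by $q_A$, with $\mu_I$ spacetime-filling 3-branes ending on it. Coupling it directly to $A_3^A$ would make $X$ discontinuous, and the quadratic term in \eqref{Sp} would then multiply a step function by a delta function. We avoid this by letting $X$ denote the flux outside $\cS$, continued through $\cC$. The action is
\be\label{Sm}
S'+{\cal B}[\Xi]\,,\qquad
\Xi=q_A\Pi^A-\Gamma^I\big(\cQ_I(X+q)-\cQ_I(X)+\mu_I\big)\,.
\ee
Since $\Xi$ is chiral and transforms like $Z$, this action is locally supersymmetric and $\kappa$-symmetric for every $q$.

To identify the charges, set the fermions to zero and define $y'=y+q$ inside $\cS$ and $y'=y$ outside. Inside $\cS$ we have $y_AF_4^A=y'_AF_4^A-q_AF_4^A$. So \eqref{Sm} equals \eqref{Sc}, written in terms of $y'$, plus
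\be
-q_A\int_\cC A_3^A-\mu_I\int_\cS C_4^I-2\int_\cC\d^3\xi\sqrt{-\gamma}\,|\Xi|\,.
\ee
These are the minimal couplings of a membrane with attached 3-branes.

The superfield $P^A$ does not occur in ${\cal B}[\Xi]$, so its equation still gives $X=N$. Varying $\Gamma^I$ outside and inside $\cS$ gives $\cQ_I(N)=0$ and $\cQ_I(N+q)+\mu_I=0$, respectively. Hence
\be\label{mu}
\mu_I=-\beta_I^Aq_A-\cI_I^{AB}q_A\big(N_B+\tfrac12q_B\big)\,.
\ee
On these equations $\Xi=q_A\Pi^A$, and $\Gamma^I$ drops out of the equations for the matter, the geometry and the embedding. The latter follow from $S_N+{\cal B}[q_A\Pi^A]$. They describe supergravity with a superpotential that jumps by $q_A\Pi^A$ across a membrane of Einstein-frame tension $2e^{K/2}|q_A\Pi^A|$. The $X$ equation again only fixes $Y^A$, now with a source on $\cC$.

On the sublattices of \cite{LMMS}, $\mu_I$ is a fixed linear function of $q$. In general it also depends on the flux in which the membrane sits. Accordingly, the $\Lambda^I$ symmetry holds for parameters supported away from $\cC$, while the matching condition \eqref{mu} is a field equation.

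\section{Application to flux compactifications}

We use the standard tree-level effective theories at large volume, with warping and D-brane worldvolume fields neglected in the type II cases and D3-brane positions neglected in F-theory.

\subsection{F-theory and type IIB}

Consider an elliptic Calabi--Yau fourfold with holonomy $SU(4)$ and holomorphic four-form $\Omega_4$. Let $H$ be the subspace of real fourth cohomology orthogonal to all products of divisors. Its elements are primitive, and its complexification contains $H^{4,0}$ and $H^{3,1}$. For a flux $G\in H$ one has \cite{GVW,HL,Denef}
\be
W=\int G\wedge\Omega_4\,,\qquad
K=-\log\int\Omega_4\wedge\bar\Omega_4+\hat K\,,\qquad
\cQ=\tfrac12\int G\wedge G+Q\,.
\ee
Here $Q=N_{\rm D3}-\chi/24$, and the K\"ahler moduli enter through a no-scale potential $\hat K$. If flux quantization shifts the origin of the lattice, this only produces the linear term $\beta$ in \eqref{Q} and shifts $Q$ and $\hat W$.

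Let $G_-$ be the $(3,1)+(1,3)$ part of $G$, let $G_+=G-G_-$, and let $\|\cdot\|$ be the Hodge norm. The Hodge--Riemann relations give
\be
\int G\wedge G=\|G_+\|^2-\|G_-\|^2\,.
\ee
The intersection form on $H$ is therefore non-degenerate, and Section \ref{dual} applies to all of $H$. Collect the three-form multiplets into an $H$-valued superfield ${\bf Y}$. Since $\int\Omega_4\wedge\Omega_4=0$, the dual superpotential is
\be
\cW_{\rm dual}=\frac1{2\Gamma}\int{\bf Y}\wedge\big({\bf Y}+2Z\,\Omega_4\big)-Q\,\Gamma\,.
\ee
The whole monodromy group acts linearly on ${\bf Y}$, and no sublattice has been singled out.

To find the kinetic matrix, recall that the forms $D_i\Omega_4$ are a basis of $H^{3,1}$ and that the moduli metric is their Gram matrix divided by $\|\Omega_4\|^2$. With $\nu=e^{\hat K}$, the no-scale property then gives $V=\nu\|G^{1,3}\|^2=\frac\nu2\|G_-\|^2$. Thus
\be
V+c\,\cQ=\frac c2\,\|G_+\|^2+\frac{\nu-c}2\,\|G_-\|^2+c\,Q\,,
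\ee
and \eqref{L2} becomes
\be\label{LF}
{\cal L}_{\text{3-form}}=\frac{\|f_+\|^2}{2c}+\frac{\|f_-\|^2}{2(\nu-c)}-c\,Q\,.
\ee
The kinetic matrix exists for $c\neq0,\nu$ and is positive definite for $0<c<\nu$. The degeneracy found in \cite{LMMS} is the endpoint $c=0$. In the gauge $c=\nu/2$ the kinetic matrix is proportional to the Hodge metric. The potential is then $\frac\nu4\|G\|^2+\frac\nu2Q$, which has the form obtained by dimensional reduction \cite{HL}.

We can go back to the original theory directly from \eqref{LF}. The three-form equations state that
\be
G=\frac{f_+}{c}-\frac{f_-}{\nu-c}
\ee
is constant. The equation of $c$ is $\frac12\|G_+\|^2-\frac12\|G_-\|^2+Q=0$, which is the full quadratic tadpole. The boundary term subtracts $c\|G_+\|^2+(\nu-c)\|G_-\|^2$ from \eqref{LF}, and what is left is $-V-c\,\cQ=-V$.

As an example, the fourfold over $\mathbb P^3$ has $h^{1,1}=2$, $h^{3,1}=3878$ and $h^{2,2}=15564$ \cite{Denef}. The products of divisors span a two-dimensional space. So $H$ has dimension $23320$ and signature $(15564,7756)$, and an isotropic sublattice has rank at most $7756$.

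The gain is not only in the number of fluxes. Two distinct self-dual fluxes at the same complex structure differ by a vector of positive norm, so they never lie in the same coset of an isotropic sublattice. Transitions between them are included in \eqref{Sm}. For instance, the membrane with $q=-G$ removes the flux entirely, and \eqref{mu} attaches $\mu=\frac12\int G\wedge G$ D3-branes to it, in agreement with \cite{GVW}.

Type IIB orientifolds have the same Hodge structure, with $H=H^3_-\otimes\mathbb R^2$ and with the axio-dilaton $\tau$ counted among the moduli \cite{GKP,Denef}. The formulas above then contain all $4(h^{2,1}_-+1)$ RR and NSNS fluxes $(m,h)$, twice as many as in \cite{LMMS}, and they are $SL(2,\mathbb Z)$ covariant. The superpotential depends on $m-\tau h$, and the tadpole is invariant under shifts of $m$ by multiples of $h$. So \eqref{shift} holds with $J^2=0$, and $\tau$ can be dualized to a linear multiplet while $h$ stays dynamical.

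\subsection{Type IIA with NSNS flux}

Finally, we add $H_3$ flux to the type IIA orientifolds of \cite{FLMS}, an extension left open there. Let $z^i=b^i+\ii v^i$ be the K\"ahler moduli and $t^I=u^I-\ii\xi^I$ the complex structure and dilaton fields. Up to sign conventions, the effective theory is \cite{GL}
\be
\begin{aligned}
W&=e_0+e_iz^i+\tfrac12k_{ijk}m^iz^jz^k-\tfrac16m^0k_{ijk}z^iz^jz^k+\ii h_It^I\,,\\
\cQ_I&=m^0h_I+Q_I\,.
\end{aligned}
\ee
The K\"ahler potential is $-\log8k+\hat K(u)$, where $k=\frac16k_{ijk}v^iv^jv^k$ and $e^{-\hat K}$ is homogeneous of degree four. Define
\be
\begin{aligned}
p^i&=m^i-m^0b^i\,,\qquad \rho_i=e_i+k_{ijk}b^jm^k-\tfrac12m^0k_{ijk}b^jb^k\,,\\
\rho_0&=e_0+e_ib^i+\tfrac12k_{ijk}m^ib^jb^k-\tfrac16m^0k_{ijk}b^ib^jb^k+h_I\xi^I\,.
\end{aligned}
\ee
The potential, known from \cite{GL,HIMZ} and rederived in Appendix B, is
\be\label{VA}
\begin{aligned}
V&=V_+-e^{\hat K}m^0h_Iu^I\,,\\
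V_+&=\frac{e^{\hat K}}{8k}\Big[4\rho_0^2+K^{ij}\rho_i\rho_j+16k^2K_{ij}p^ip^j+4k^2(m^0)^2+\hat K^{IJ}h_Ih_J\Big]\,.
\end{aligned}
\ee
In the gauge $c^I=e^{\hat K}u^I$ the cross term cancels:
\be
V+c^I\cQ_I=V_++e^{\hat K}u^IQ_I\,.
\ee
The map from $(e_0,e_i,m^i,m^0,h_I)$ to $(\rho_0,\rho_i,p^i,m^0,h_I)$ is triangular with unit diagonal, so $V_+$ is positive definite in the fluxes. Hence \eqref{L2} has a positive kinetic matrix for all the RR and NSNS three-forms, and the Romans mass and $H_3$ are dynamical together.

The matrices $\cI_I$ are degenerate here, so the closed superspace form of the dual is that of Section \ref{deg}. The shifts of $b^i$ and $\xi^I$ leave $m^0$ and $h_I$ invariant, so Section \ref{ax} applies to all these axions.

\section{Conclusion}

Every ${\cal N}=1$ supergravity with a superpotential \eqref{W} and tadpoles \eqref{Q} has an off-shell dual in which all the fluxes are integration constants of three-forms. The dual superpotential is explicit and the matter multiplets remain unconstrained. The number of three-forms with a regular kinetic term is governed by $T+c^I\cI_I$, and the earlier bound of two per chiral multiplet applies when the tadpoles are linear. In the F-theory and type II models considered here, this matrix can be made positive definite for all the fluxes in the superpotential. The same framework includes two-forms dual to axions and membranes of arbitrary charge.

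The superspace equivalence is classical and local in spacetime, and global information entered only through the sum over bundles in Section 3.3. As in \cite{LMMS}, the 3-branes are described by their Wess--Zumino term alone. Their worldvolume multiplets, whose number changes across a membrane, remain to be included. For a given cut-off, one must also decide which membranes are light enough to be treated dynamically. This choice is now a question of energy scales, and is no longer restricted by the existence of the Lagrangian.

\appendix

\section{Component structure of the parent action}

For a chiral superfield $\Phi$ that transforms like $Z$, write
\be
2{\cal E}\,\Phi=e\big(\Phi|+\sqrt2\,\Theta\hat\chi_\Phi+\Theta^2\,\sF[\Phi]\big)\,.
\ee
The fields $\hat\chi_\Phi$ and $\sF[\Phi]$ differ from the usual spinor and auxiliary components by terms involving the gravitino and the supergravity scalar $M$. This change of variables is triangular, so we can use them as independent fields. By definition, $\cJ[\Phi]=2\,\Re\sF[\Phi]\,{\rm vol}_4$.

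For $\Gamma^I$ all these components are free. For $Y^A=\ii\bD P^A$ the only restriction is $\cJ[Y^A]=\d A_3^A$ \cite{BPGG,KT}. Expanding $X=y+\ii w+\sqrt2\,\Theta\chi_X+\Theta^2F_X$, we find the exact relation
\be
2\,\Re\sF[XY]=2y\,\Re\sF[Y]-2w\,\Im\sF[Y]+2\,\Re\big(F_X\,Y|-\chi_X\hat\chi_Y\big)\,.
\ee
The fields $\Im\sF[Y]$, $Y|$ and $\hat\chi_Y$ appear nowhere else in $S'$. Their equations set $w$, $F_X$ and $\chi_X$ to zero, while the equations of $w$, $F_X$ and $\chi_X$ determine them algebraically. These three pairs are therefore auxiliary and can be eliminated.

After the elimination, $X=y$ has no higher components. It follows that
\be
\cJ[X_A\Pi^A]=y_A\cJ[\Pi^A]\,,\qquad \cJ[\Gamma^I\cQ_I(X)]=\cQ_I(y)\,C_4^I\,,
\ee
which proves \eqref{Sc}. The other components of $\Gamma^I$ drop out, consistently with their being pure gauge. The passage to the Einstein frame involves only the K\"ahler potential and leaves $F_4^A$ and $C_4^I$ fixed, so it generates no derivatives of $y$.

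\section{The type IIA potential}

Let $k_{ij}=k_{ijk}v^k$ and $k_i=k_{ij}v^j$. We take derivatives with respect to $\varphi^i=-\ii z^i$ and $t^I$. The K\"ahler potential obeys
\be
\begin{gathered}
K_i=-\frac{k_i}{4k}\,,\qquad k_{ij}=-4kK_{ij}+\frac{k_ik_j}{4k}\,,\qquad K^{ij}K_j=-2v^i\,,\qquad K^{ij}K_iK_j=3\,,\\
\hat K^{IJ}\hat K_J=-2u^I\,,\qquad \hat K^{IJ}\hat K_I\hat K_J=4\,.
\end{gathered}
\ee
Therefore
\be\label{VB}
8k\,e^{-\hat K}V=K^{ij}W_i\bar W_j+\hat K^{IJ}W_I\bar W_J-4\,\Re\big[(v^iW_i+u^IW_I)\bar W\big]+4|W|^2\,.
\ee
Put $\alpha=\rho_iv^i$, $\varpi=k_ip^i$, $\zeta=m^0k$ and $\epsilon=h_Iu^I$. Expanding $W$ around $z^i=b^i$ gives
\be
W=\rho_0-\tfrac12\varpi+\ii(\alpha+\zeta+\epsilon)\,,\qquad
W_i=\ii\big(\rho_i+\tfrac12m^0k_i\big)-k_{ij}p^j\,,\qquad W_I=\ii h_I\,.
\ee
Using $K^{ij}k_j=8kv^i$ and $k_iv^i=6k$, the first term of \eqref{VB} is
\be
K^{ij}\rho_i\rho_j+8\zeta\alpha+12\zeta^2+16k^2K_{ij}p^ip^j+\varpi^2\,.
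\ee
The second term is $\hat K^{IJ}h_Ih_J$. Since $v^iW_i+u^IW_I=-\varpi+\ii(\alpha+3\zeta+\epsilon)$, the last two terms add up to
\be
4\rho_0^2-\varpi^2-8\zeta(\alpha+\zeta+\epsilon)\,.
\ee
The sum of these three contributions gives \eqref{VA}.

\end{document}
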